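\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\exv}{\textup{ex}_{\textup{v}}}
\newcommand{\piv}{\pi_{\textup{v}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Span}{Span}

\title{The vertex Tur\'an density of $C_6$ in the hypercube exceeds one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sets of even size make up half of the hypercube $Q_n$ and span no edges. Any set of vertices of density $1/2+\varepsilon$ spans an $8$-cycle once $n$ is large, but it was not known whether it must span a $6$-cycle. We show that it need not: for every $n \in \N$, the hypercube has an induced subgraph with more than
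\[
    0.5002 \cdot 2^n
\]
vertices and no cycle of length less than $8$. The proof combines the linear-algebraic construction of Grebennikov and Marciano with a small parity bias in the number of random binary vectors needed to span a given one.
\end{abstract}

\maketitle

\section{Introduction}

We regard the hypercube $Q_n$ as the graph on the subsets of $[n]=\{1,\ldots,n\}$ in which two sets are adjacent when one is obtained from the other by adding an element. Its $m$-th layer is the family $\binom{[n]}{m}$ of sets of size $m$. Given a graph $H$, let $\exv(Q_n,H)$ be the largest number of vertices in an induced subgraph of $Q_n$ that contains no copy of $H$. Splitting $Q_{n+1}$ into two copies of $Q_n$ shows that $\exv(Q_n,H)/2^n$ does not increase with $n$, so we may define the \emph{vertex Tur\'an density}
\[
    \piv(H)=\lim_{n\to\infty}\frac{\exv(Q_n,H)}{2^n}.
\]

The even layers form an independent set, and hence $\piv(H)\geq 1/2$ whenever $H$ has an edge. It is natural to ask what is forced just above this threshold. A single extra vertex already forces a vertex of degree at least $\sqrt n$, by the theorem of Huang~\cite{Huang}. Squares appear much later: Kostochka~\cite{Kostochka}, and independently Johnson and Entringer~\cite{JE}, proved that $\piv(C_4)=2/3$. Many other configurations were studied by Johnson and Talbot~\cite{JT}.

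For most longer cycles the answer follows from the corresponding problem for edges. Chung~\cite{Chung} (for even $t\geq4$) and F\"uredi and \"Ozkahya~\cite{FO} (for odd $t\geq7$) showed that a $C_{2t}$-free subgraph of $Q_n$ has $o(n2^n)$ edges; see also Conlon~\cite{Conlon}. Deleting $(1/2-\varepsilon)2^n$ vertices from $Q_n$ leaves at least $\varepsilon n2^n$ edges, and so
\begin{equation}\label{eq:long}
    \piv(C_{2t})=\frac12 \qquad\text{for } t=4 \text{ and for every } t\geq 6.
\end{equation}
This leaves $C_6$ and $C_{10}$. The hexagon was considered by Baber~\cite{Baber}, who used flag algebras to obtain
\[
    \frac12\leq\piv(C_6)\leq0.53111.
\]
As far as we know, no construction better than the even layers has been found since, and it has remained open whether the hexagon, like the cycles in~\eqref{eq:long}, is forced by every density above $1/2$. Our main result answers this question in the negative, even if squares are forbidden as well.

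\begin{theorem}\label{thm:main}
For every $n\in\N$ there is an induced subgraph of $Q_n$ with more than $0.5002\cdot2^n$ vertices that contains neither $C_4$ nor $C_6$. In particular,
\[
    \piv(C_6)>\frac12.
\]
\end{theorem}

Since $Q_n$ is bipartite, Theorem~\ref{thm:main} and the case $t=4$ of~\eqref{eq:long} determine exactly how large the girth can be above the threshold.

\begin{corollary}\label{cor:girth}
Let $0<\varepsilon\leq0.0002$ and let $n$ be sufficiently large. The largest girth of an induced subgraph of $Q_n$ with at least $(1/2+\varepsilon)2^n$ vertices is $8$.
\end{corollary}

We have not tried to optimise the constant, and we do not determine the value of $\piv(C_6)$. Nor does our method decide whether $\piv(C_{10})>1/2$, which is now the only undecided case among the cycles.

Theorem~\ref{thm:main} also bears on a question of Johnson and Talbot~\cite[Question~12]{JT}, who asked whether a union of layers is asymptotically optimal for every forbidden configuration of vertices. Ellis, Ivan and Leader~\cite{EIL} showed that this fails for the whole of $Q_d$ when $d\geq8$. Layers $m-1$ and $m$ together contain an induced hexagon whenever $2\leq m\leq n-1$, so a union of layers without one has density at most $1/2+o(1)$. Thus the answer is already negative for a configuration of six vertices in $Q_3$.

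Our starting point is the proof by Grebennikov and Marciano~\cite{GM} that $C_{10}$ has positive edge Tur\'an density, which in turn builds on~\cite{EIL}. They label the coordinates by random binary vectors, fix one further vector $v_0$, and exclude hexagons from two consecutive layers by passing to the quotient by the common part of the hexagon. We use the same labels and the same quotient. Related constructions have been applied to subdivisions by Axenovich and Peji\'c~\cite{AP}, and to diamond-free families by Tompkins~\cite{Tompkins}. We also recall that Patk\'os and Tompkins~\cite{PT} obtained families of size $(1.22+o(1))\binom{n}{\lfloor n/2\rfloor}$ with no six-element crown (we quote this from memory), and we claim no novelty for what our construction does within a single pair of layers.

The difficulty lies in putting such pairs together. If they are separated by empty layers, then the two densities in a pair must add up to more than $3/2$, far beyond the bounds just mentioned. Instead we use the same vectors on many consecutive layers. We keep the sets whose vectors span $v_0$ on layers of one parity, and the sets whose vectors do not span $v_0$ on layers of the other parity. This way of turning a Boolean function into an induced subgraph goes back to Chung, F\"uredi, Graham and Seymour~\cite{CFGS} and to Gotsman and Linial~\cite{GL}. Monotonicity then keeps the pairs apart, and the outcome depends on whether the number of random vectors needed to span $v_0$ has a biased parity. It does, by a little under one per cent.

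To state what this gives, define the \emph{weight} of a family $V$ of subsets of $[n]$ by
\[
    w(V)=\sum_{S\in V}\binom{n}{|S|}^{-1},
\]
so that each complete layer has weight $1$.

\begin{theorem}\label{thm:block}
Let $r\geq10$ and $n\geq r+8$. There is a family $V_r$ of subsets of $[n]$, all of size between $r-9$ and $r+8$, such that $Q_n[V_r]$ contains neither $C_4$ nor $C_6$ and
\[
    w(V_r)>9.504.
\]
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:block}}]
Suppose first that $n$ is large. Let $R$ be the set of multiples $r$ of $19$ with $|r-n/2|\leq n^{2/3}$, and let $V$ be the union of the families $V_r$ over $r\in R$. Layer $r+9$ is unused and separates $V_r$ from $V_{r+19}$. Hence no edge joins two different families, and $Q_n[V]$ contains neither $C_4$ nor $C_6$.

Uniformly over $r\in R$ and $|m-r|\leq9$, we have $\binom nm=(1+o(1))\binom nr$. Therefore
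\[
    |V_r|\geq\big(9.504-o(1)\big)\binom nr
    =\bigg(\frac{9.504}{19}-o(1)\bigg)\sum_{m=r-9}^{r+9}\binom nm.
\]
The intervals $[r-9,r+9]$ with $r\in R$ are disjoint, and by Chebyshev's inequality they contain the sizes of all but $o(2^n)$ subsets of $[n]$. As $9.504/19>0.50021$, it follows that $|V|>0.5002\cdot2^n$ for all sufficiently large $n$.

For an arbitrary $n$, carry out this construction in $Q_N$ for some large $N\geq n$, and partition $Q_N$ into subcubes of dimension $n$. One of them contains more than $0.5002\cdot2^n$ vertices of $V$, and these induce the required subgraph.
\end{proof}

\section{Proof of Theorem~\ref{thm:block}}

Fix a nonzero vector $v_0\in\F_2^r$, and let $v_1,\ldots,v_n$ be independent uniformly random elements of $\F_2^r$ (the zero vector is allowed). Set
\[
    \cU=\Big\{S\subseteq[n] : v_0\in\Span\{v_i:i\in S\}\Big\},
\]
and note that $\cU$ is closed under taking supersets. Let $M=\{r-8,r-6,\ldots,r+6,r+8\}$, a set of nine integers, and define
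\[
    V_r=\bigcup_{m\in M}\Bigg(\bigg(\binom{[n]}{m-1}\setminus\cU\bigg)\cup\bigg(\binom{[n]}{m}\cap\cU\bigg)\Bigg).
\]
Thus a set $S$ with $r-9\leq|S|\leq r+8$ belongs to $V_r$ if either $S\in\cU$ and $|S|\equiv r \pmod 2$, or $S\notin\cU$ and $|S|\not\equiv r\pmod 2$.

We first check that short cycles are absent whatever the vectors are, and then estimate the expected weight of $V_r$.

\begin{claim}\label{claim:girth}
$Q_n[V_r]$ contains neither $C_4$ nor $C_6$.
\end{claim}

\begin{proof}
Let $A\subset B$ be adjacent vertices of $V_r$. Their sizes have different parities, so exactly one of them lies in $\cU$. Since $\cU$ is closed under supersets, we must have $A\notin\cU$ and $B\in\cU$, and hence $|B|\in M$. Every cycle in $Q_n[V_r]$ is therefore contained in layers $m-1$ and $m$ for a single $m\in M$. Two distinct sets of size $m-1$ have at most one common superset of size $m$, which rules out $C_4$.

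Suppose that there is a $6$-cycle, with lower vertices $A_1,A_2,A_3$. Its upper vertices are the three unions $A_i\cup A_j$, which are distinct sets of size $m$. In particular, $A_3$ has an element $k_3\notin A_1\cup A_2$. As $|A_3\setminus A_1|=|A_3\setminus A_2|=1$, the set $A_3\setminus\{k_3\}$ equals $I=A_1\cap A_2$. So there are distinct $k_1,k_2,k_3\notin I$ with $A_i=I\cup\{k_i\}$ for each $i$.

Let $x_0,x_1,x_2,x_3$ be the images of $v_0,v_{k_1},v_{k_2},v_{k_3}$ in the quotient of $\F_2^r$ by $\Span\{v_i:i\in I\}$. Since $A_i\notin\cU$, we have
\[
    x_0\notin\{0,x_i\}\qquad\text{for }1\leq i\leq3,
\]
and since $A_i\cup A_j\in\cU$, we have
\[
    x_0\in\{0,x_i,x_j,x_i+x_j\}\qquad\text{for }1\leq i<j\leq3.
\]
Together these give $x_0=x_1+x_2=x_1+x_3=x_2+x_3$. Adding the three expressions for $x_0$ over $\F_2$ yields $x_0=0$, a contradiction.
\end{proof}

For $a\geq1$, fix a nonzero target vector in $\F_2^a$ and draw an infinite sequence of independent uniformly random vectors from $\F_2^a$. Let $T_a$ be the least $t$ such that the target lies in the span of the first $t$ of them. This is almost surely finite, and by symmetry its distribution does not depend on the target. Observe that
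\begin{equation}\label{eq:hitting}
    \PP(S\in\cU)=\PP\big(T_r\leq|S|\big)\qquad\text{for every }S\subseteq[n].
\end{equation}
The next claim is the source of the gain over $1/2$.

\begin{claim}\label{claim:parity}
For every $a\geq8$ we have $\PP\big(T_a\equiv a \pmod 2\big)>0.50675$.
\end{claim}

\begin{proof}
Put $b_a=\EE\big[(-1)^{T_a-a}\big]$. The probability in question is $(1+b_a)/2$, so we must show that $b_a>0.0135$.

We condition on the first vector. With probability $2^{-a}$ it is zero, and the process starts afresh. With probability $2^{-a}$ it is the target, and $T_a=1$. Otherwise, which requires $a\geq2$, we take the quotient by this vector. The image of the target is then a nonzero element of a space of dimension $a-1$, in which the images of the later vectors are independent and uniform, so $T_a-1$ is distributed as $T_{a-1}$. Hence
\[
    b_a=-2^{-a}b_a+2^{-a}(-1)^{a-1}+\big(1-2^{1-a}\big)b_{a-1},
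\]
where the last term is absent for $a=1$. Equivalently,
\begin{equation}\label{eq:recursion}
    (2^a+1)\,b_a=(2^a-2)\,b_{a-1}+(-1)^{a-1}.
\end{equation}
The first six values are
\[
    b_1=\frac13,\quad b_2=-\frac1{15},\quad b_3=\frac1{15},\quad
    b_4=-\frac1{255},\quad b_5=\frac5{187},\quad b_6=\frac{123}{12155}>0.0101,
\]
and consequently
\[
    b_7>\frac{126\cdot0.0101+1}{129}>0.0176
    \qquad\text{and}\qquad
    b_8>\frac{254\cdot0.0176-1}{257}>0.0135.
\]

We continue by induction on $a$. If $a\geq9$ is odd, then~\eqref{eq:recursion} expresses $b_a$ as a weighted average of $b_{a-1}$ and $1/3$, with weights $2^a-2$ and $3$. If $a\geq10$ is even, write $y=2^{a-1}$ and apply~\eqref{eq:recursion} twice to get
\[
    (2y+1)(y+1)\,b_a=(2y-2)(y-2)\,b_{a-2}+y-3.
\]
Since $(2y+1)(y+1)-(2y-2)(y-2)=9y-3$, this expresses $b_a$ as a weighted average of $b_{a-2}$ and $(y-3)/(9y-3)$. The latter is at least $1/10$, because $y\geq27$. In both cases $b_a>0.0135$, as required.
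\end{proof}

\begin{claim}\label{claim:weight}
$\EE\big[w(V_r)\big]>9.504$.
\end{claim}

\begin{proof}
By~\eqref{eq:hitting} and linearity of expectation,
\begin{equation}\label{eq:weight}
    \EE\big[w(V_r)\big]=\sum_{m\in M}\Big(\PP(T_r>m-1)+\PP(T_r\leq m)\Big)=9+\PP(T_r\in M).
\end{equation}
If $T_r\equiv r\pmod 2$ but $T_r\notin M$, then $T_r\leq r-10$ or $T_r\geq r+10$. We bound these two events in turn.

In the first case, the target is the sum of a nonempty subset of the first $r-10$ vectors. Each such sum is uniformly distributed on $\F_2^r$, so
\[
    \PP(T_r\leq r-10)\leq2^{r-10}\cdot2^{-r}=2^{-10}.
\]
In the second case, some linear functional takes the value $1$ on the target and vanishes on the first $r+9$ vectors. There are $2^{r-1}$ functionals that take the value $1$ on the target, and each vanishes on a random vector with probability $1/2$, so
\[
    \PP(T_r\geq r+10)\leq2^{r-1}\cdot2^{-(r+9)}=2^{-10}.
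\]
Claim~\ref{claim:parity} now gives
\[
    \PP(T_r\in M)>0.50675-2^{-9}>0.504,
\]
and the claim follows from~\eqref{eq:weight}.
\end{proof}

By Claim~\ref{claim:weight}, we can fix $v_1,\ldots,v_n$ so that $w(V_r)>9.504$. By Claim~\ref{claim:girth}, the resulting family induces neither $C_4$ nor $C_6$. This proves Theorem~\ref{thm:block}. \qed

\end{document}
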